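\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{P\'osa's theorem for dense digraphs, up to a polylogarithmic error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Erd\H{o}s on nonhamiltonian graphs, and its extensions to subgraph counts, rest on P\'osa's degree condition. In the late 1960s Nash-Williams conjectured that this condition also works for digraphs: essentially, $d_i^+,d_i^-\ge i+1$ for all $i<n/2$ should force a hamiltonian cycle. K\"uhn, Osthus and Treglown proved this with $i+\eta n$ in place of $i+1$, and Lo and Patel reduced the error to $O(n^{26/27})$.

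We show that $d_i^+,d_i^-\ge i+C\log^2 n$ suffices for digraphs with minimum in- and outdegree at least $\eps n$, where $C=C(\eps)$. We also show that every digraph satisfying the exact hypothesis of Nash-Williams, whatever its minimum degree, can be partitioned into $O(\log^2 n)$ paths. As a consequence, the bounds of Erd\H{o}s and of F\"uredi, Kostochka and Luo have analogues for dense digraphs with relative error $O(\log^2 n/n)$.

\medskip\noindent
{\bf Mathematics Subject Classification:} 05C20, 05C35, 05C45.\\
{\bf Keywords:} Hamiltonian cycles, digraphs, degree sequences, path covers.
\end{abstract}

\section{Introduction}

For a digraph $D$ on $n$ vertices, let $d_1^+\le\dots\le d_n^+$ be its outdegrees and $d_1^-\le\dots\le d_n^-$ its indegrees. The two lists are sorted separately, and $\delta^0(D):=\min\{d_1^+,d_1^-\}$. We write $N^+(v)$ and $N^-(v)$ for the out- and inneighborhood of $v$, and $e(S,T)$ for the number of arcs $uv$ with $u\in S$ and $v\in T$. Opposite arcs are allowed, and loops are not unless we say so. Paths and cycles are directed, and one vertex counts as a path. A {\em path cover} is a family of disjoint paths containing all vertices. The first and last vertices of these paths are its {\em starts} and {\em ends}. Logarithms are natural.

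The extremal theory of nonhamiltonian graphs with given minimum degree begins with the following result.

\begin{thm}[P\'osa~\cite{Posa}]\label{posa}
In every nonhamiltonian graph on $n\ge3$ vertices, there are $r$ vertices of degree at most $r$ for some $1\le r<n/2$.
\end{thm}

Erd\H{o}s~\cite{Erdos} deduced from it the maximum number of edges in a nonhamiltonian graph with minimum degree at least $d$. F\"uredi, Kostochka and Luo~\cite{FKL} extended this to copies of other graphs. For cliques, their bound involves the function
\[
h_k(n,x):=\binom{n-x}{k}+x\binom{x}{k-1},
\]
which is convex in $x$ for $1\le x\le\lfloor (n-1)/2\rfloor$. The case $k=2$ below is the theorem of Erd\H{o}s.

\begin{thm}[\cite{FKL}]\label{fkl}
For $k\ge2$ and $1\le d<n/2$, a nonhamiltonian $n$-vertex graph with minimum degree at least $d$ has at most $\max\{h_k(n,d),h_k(n,\lfloor (n-1)/2\rfloor)\}$ copies of $K_k$.
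\end{thm}

The bound is attained by one of the graphs $H_{n,r}$. Here $H_{n,r}$ consists of a clique of order $n-r$ and $r$ further vertices, all joined to the same $r$ vertices of the clique.

For digraphs, the analogue of Dirac's theorem is due to Ghouila-Houri~\cite{GH}. The analogue of Theorem~\ref{posa} is a problem of more than fifty years' standing.

\begin{conj}[Nash-Williams~\cite{NW}]\label{nw}
Let $D$ be a digraph on $n\ge3$ vertices with $d_i^+,d_i^-\ge i+1$ for all $i<(n-1)/2$. If $n$ is odd, assume also that $d^+_{\lceil n/2\rceil},d^-_{\lceil n/2\rceil}\ge\lceil n/2\rceil$. Then $D$ is hamiltonian.
\end{conj}

Replacing each edge of $H_{n,r}$ by two opposite arcs shows that $i+1$ cannot be lowered to $i$. The first approximate form of the conjecture was the following.

\begin{thm}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{kotposa}
For each $\eta>0$ and all large $n$, every $n$-vertex digraph with $d_i^+,d_i^-\ge i+\eta n$ for all $i<n/2$ is hamiltonian.
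\end{thm}

Christofides, Keevash, K\"uhn and Osthus~\cite{CKKO} weakened the hypothesis to $d_i^+,d_i^-\ge\min\{i+\eta n,n/2\}$. Lo and Patel~\cite{LP} showed that $\eta n$ in Theorem~\ref{kotposa} can be replaced by $O(n^{26/27})$. All three papers also treat more general conditions of Chv\'atal type, which we do not consider. In each of them the error term supplies expansion, by a linear or almost linear amount. With a polylogarithmic error, a set of linear size may have only polylogarithmically more outneighbors than elements.

\section{Results}

Our main result concerns digraphs of linear minimum degree, a class that includes all digraphs in Theorem~\ref{kotposa}. It lowers the error term from $\eta n$ to $O(\log^2 n)$.

\begin{thm}\label{main}
For every $\eps>0$ there is a constant $C$ with the following property. If $D$ is a digraph on $n\ge3$ vertices with $\delta^0(D)\ge\eps n$ and
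\[
d_i^+,\,d_i^-\ \ge\ i+C\log^2 n\qquad\mbox{for all }i<n/2,
\]
then $D$ is hamiltonian.
\end{thm}

The second result needs neither an error term nor a bound on the minimum degree. Its hypothesis is
\begin{equation}\label{P}
d_i^+,\,d_i^-\ \ge\ \min\{i,n/2\}\qquad\mbox{for all }1\le i\le n,
\end{equation}
which holds for every digraph in Conjecture~\ref{nw}.

\begin{thm}\label{paths}
There is an absolute constant $C_0$ such that every digraph on $n\ge2$ vertices satisfying~\eqref{P} has a path cover with at most $C_0\log^2 n$ paths. This remains true if loops are allowed and counted in both degrees.
\end{thm}

Theorem~\ref{main} carries Theorem~\ref{fkl} over to digraphs, up to a small error.

\begin{cor}\label{erdos}
Fix $\eps>0$ and $k\ge2$. Let $\eps n\le d<n/2$, and let $D$ be a nonhamiltonian $n$-vertex digraph with $\delta^0(D)\ge d$. Then $D$ has at most $n^2-d(n-d)+O(n\log^2n)$ arcs, and at most
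\[
\max\{h_k(n,d),h_k(n,\lfloor (n-1)/2\rfloor)\}+O(n^{k-1}\log^2 n)
\]
complete subdigraphs of order $k$.
\end{cor}

The main terms are best possible. For complete subdigraphs, double the edges of $H_{n,d}$ or $H_{n,\lfloor (n-1)/2\rfloor}$. For arcs, when $d\le n/2-1$, delete from the complete digraph all arcs leaving a set of $d+1$ vertices.

We describe the two ideas behind the proofs. For Theorem~\ref{paths}, we start from a partition into cycles and repeatedly double the length of the shortest cycle. The short cycles are absorbed into a path by exchanges in the spirit of P\'osa's rotations. In a digraph such an exchange may cut off a new cycle. However, an end of the path that misses many short cycles has many possible exchanges, so the new cycle can be made long.

For Theorem~\ref{main}, we spend the error term on prescribing some starts and ends of the path cover in advance. They are chosen with probability proportional to their degrees. Together with a uniform sample of the arcs of the cover, they form a bounded number of robust expanders of polylogarithmic order, although $D$ itself may expand very little. The paths are then joined inside these small expanders.

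In Section~\ref{sec:paths} we prove Theorem~\ref{paths}. Section~\ref{sec:structure} contains the tools for dense digraphs, and Section~\ref{sec:main} the proofs of Theorem~\ref{main} and Corollary~\ref{erdos}.

\section{Short cycles and a proof of Theorem~\ref{paths}}\label{sec:paths}

In this section $D$ satisfies~\eqref{P} and may have loops. Put $V:=V(D)$. Fix an ordering of $V$ by nondecreasing outdegree, and let $r^+(v)$ be the position of $v$ in it. Define $r^-(v)$ in the same way from the indegrees. Thus $d^+(v)\ge\min\{r^+(v),n/2\}$ and $d^-(v)\ge\min\{r^-(v),n/2\}$.

\begin{lem}\label{hall}
If $S,T\subseteq V$ and $|S|+|T|=n+u$ with $u>0$, then $e(S,T)\ge u^2/4$.
\end{lem}

\begin{proof}
By symmetry we may assume $|T|\ge(n+u)/2$. Note that $|S|\ge u$. The $\lceil u/2\rceil$ vertices of $S$ with the largest values of $r^+$ have outdegree at least $\min\{|S|-u/2,n/2\}$. So each of them has at least $\min\{|S|-u/2,n/2\}-(n-|T|)\ge u/2$ outneighbors in $T$.
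\end{proof}

A {\em link} is an ordered pair of vertices, called its tail and its head. It is {\em false} if it is not an arc of $D$. We view a permutation $\sigma$ of $V$ as the set of links $(v,\sigma(v))$. By Lemma~\ref{hall} and Hall's theorem, some permutation has no false links. The next lemma reduces the number of short cycles at little cost.

\begin{lem}\label{round}
Let $\lambda$ be a positive integer, and call a cycle {\em short} if it has fewer than $2\lambda$ vertices. Let $\sigma$ be a permutation of $V$ whose cycles all have at least $\lambda$ vertices. Suppose that its short cycles have $N\ge200\lambda$ vertices in total. Then there is a permutation $\sigma'$, all of whose short cycles are cycles of $\sigma$, such that one of the following holds:\\
(a) $\sigma'$ has no more false links than $\sigma$, and fewer than $N$ vertices on short cycles;\\
(b) $\sigma'$ has at most one more false link than $\sigma$, and at most $0.99N$ vertices on short cycles.
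\end{lem}

\begin{proof}
Let $W$ be the set of vertices on short cycles of $\sigma$. Let $A^+$ consist of the $\lfloor N/4\rfloor$ vertices of $W$ with the smallest values of $r^+$, and define $A^-$ similarly from $r^-$. A link of a short cycle is {\em central} if its tail is not in $A^+$ and its head is not in $A^-$. There are at least $N/2$ central links.

Consider a partition of $V$ into one path $Q$ and some cycles, all made of links. We use the following notation:
\begin{itemize}
\item $y$ is the start and $x$ is the end of $Q$;
\item $a$ is the number of short cycles of $\sigma$ that are not cycles of the partition;
\item $W'$ is the vertex set of the other short cycles of $\sigma$;
\item $p^+$ is the number of $v\in W'$ with $r^+(v)<r^+(x)$, and $p^-$ is the number of $v\in W'$ with $r^-(v)<r^-(y)$.
\end{itemize}
Call the partition {\em good} if it has no more false links than $\sigma$, each of its short cycles is a cycle of $\sigma$, $a\ge1$, $|V(Q)|\ge\min\{a,2\}\lambda$, and
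\begin{equation}\label{inv}
p^+,\,p^-\ \ge\ N/4-6\lambda a.
\end{equation}
We always have $|W-W'|\le(2\lambda-1)a$, and therefore
\begin{equation}\label{central}
|A^+\cap W'|,\ |A^-\cap W'|\ \ge\ N/4-2\lambda a.
\end{equation}
So deleting one central link from $\sigma$ gives a good partition. Choose a good partition with $a$ as large as possible and, subject to this, with $r^+(x)+r^-(y)$ as large as possible.

If $a\ge N/(100\lambda)$, then $a\ge2$, and adding the link $(x,y)$ turns $Q$ into a cycle that is not short. At most $N-\lambda a\le0.99N$ vertices remain on short cycles, so (b) holds. From now on let $a<N/(100\lambda)$. Then~\eqref{inv} gives $p^+,p^-\ge4\lambda$.

Let $c\ne y$ be an outneighbor of $x$, and let $v$ be its predecessor in the partition. The {\em exchange at $c$} replaces the link $(v,c)$ by the arc $xc$. The new path runs from $y$ to $v$. If $c$ lies on a cycle, this cycle is absorbed into the path. If $c$ lies on $Q$, the part of $Q$ from $c$ to $x$ becomes a new cycle.

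Call a vertex $c\ne y$ {\em safe} if it lies on a cycle, or if the parts of $Q$ from $y$ to $v$ and from $c$ to $x$ both have at least $2\lambda$ vertices. Including $y$, at most $4\lambda-1$ vertices are not safe. An exchange at a safe vertex creates no short cycle and no false link, and leaves a path with at least $2\lambda$ vertices. Hence the resulting partition is good provided that it satisfies~\eqref{inv}. If the exchange absorbs a short cycle, then $a$ grows by one and $W'$ loses fewer than $2\lambda$ vertices. Otherwise $a$ and $W'$ do not change. In both cases the inequality for $p^-$ is preserved, so only $p^+$ has to be checked.

We claim that
\begin{equation}\label{heavy}
d^+(x)\ge n/2\qquad\mbox{and}\qquad d^-(y)\ge n/2.
\end{equation}
Suppose $d^+(x)<n/2$, so that $d^+(x)\ge r^+(x)$. Let $M$ be the set of vertices $v$ with $r^+(v)<r^+(x)$ whose successor is not in $N^+(x)$. Exactly $r^+(x)-1-|M|$ outneighbors of $x$ have a predecessor $v$ with $r^+(v)<r^+(x)$. So at least $|M|+1$ outneighbors of $x$ either equal $y$ or have a predecessor $v$ with $r^+(v)>r^+(x)$.

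{\bf Case 1:} $|M|\ge4\lambda-1$. One of these outneighbors is safe. The exchange at it increases $r^+(x)$. It does not decrease $p^+$ unless it absorbs a short cycle, and then $p^+$ drops by less than $2\lambda$. Thus the new partition is good, contrary to our choice.

{\bf Case 2:} $|M|<4\lambda-1$. Among the $p^+$ vertices $v\in W'$ with $r^+(v)<r^+(x)$, take the $4\lambda$ with the largest values of $r^+$. One of them is not in $M$. The exchange at its successor absorbs a short cycle and decreases $p^+$ by at most $4\lambda+2\lambda$. The new partition is good and has a larger $a$, again a contradiction.

Reversing all arcs and links gives the same argument for $y$. This proves~\eqref{heavy}.

Now let $(v,c)$ be a central link inside $W'$. If $xc$ were an arc, the exchange at $c$ would increase $a$, and the new partition would be good by~\eqref{central}. So $xc$ is not an arc, and by symmetry neither is $vy$. There are at least $N/2-2\lambda a\ge96\lambda$ such links.

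The partition has $n-1$ links. By~\eqref{heavy}, at least $n/2-1$ of them have their head in $N^+(x)$, and at least $n/2-1$ have their tail in $N^-(y)$. Hence at least
\[
2(n/2-1)-(n-1-96\lambda)=96\lambda-1
\]
links $(v,c)$ are such that both $xc$ and $vy$ are arcs. For one of them $c$ is safe. Make the exchange at $c$, and close the resulting path with the arc $vy$. This creates no short cycle and no false link. Since $a\ge1$, (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]
Start with a permutation without false links, and take $\lambda=1,2,4,\dots$ in turn. Suppose that all cycles have at least $\lambda$ vertices. Apply Lemma~\ref{round} as long as the short cycles have at least $200\lambda$ vertices in total. Outcome (b) occurs at most $100\log n$ times, and at the end fewer than $200$ short cycles remain.

While there is a short cycle and some other cycle, join the two by swapping the heads of one link from each. This adds at most two false links, and the joined cycle is not short. Altogether we have added at most $100\log n+400$ false links. Now either there is only one cycle, or all cycles have at least $2\lambda$ vertices.

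After at most $\log_2n+1$ values of $\lambda$ we have a single cycle with $O(\log^2n)$ false links. Delete these links, or one arbitrary link if none is false.
\end{proof}

We will use Theorem~\ref{paths} in the following form.

\begin{lem}\label{prescribe}
Let $W,P,P'$ be disjoint sets of vertices of an $n$-vertex digraph $D$, with $|P|=|P'|$. Suppose that $d_i^+,d_i^-\ge\min\{i,n/2\}+|W|+|P|$ for all $i$. Then $D-W$ has a path cover with at most $|P|+C_0\log^2n$ paths in which every vertex of $P$ is an end and every vertex of $P'$ is a start.
\end{lem}

\begin{proof}
Delete $W$, all arcs leaving $P$, and all arcs entering $P'$. Pair each $u\in P$ with its own vertex $u'\in P'$, and identify $u$ with $u'$. The outneighborhoods in the new digraph correspond to those of the vertices outside $W\cup P$, and each has lost at most $|W|+|P|$ elements. The same holds for inneighborhoods, with $P'$ in place of $P$. So the new digraph satisfies~\eqref{P}. Apply Theorem~\ref{paths} and split the identified vertices again.
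\end{proof}

\section{Structural results for dense digraphs}\label{sec:structure}

A digraph on $q$ vertices is a {\em robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau q\le|S|\le(1-\tau)q$, at least $|S|+\nu q$ vertices have at least $\nu q$ inneighbors in $S$. We need the following theorem; see also~\cite{LP}.

\begin{thm}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{kot}
For every $0<\eta<1$ there is $0<\tau<1$ such that, for every $0<\nu\le\tau$ and all sufficiently large $q$, each robust $(\nu,\tau)$-outexpander $H$ on $q$ vertices with $\delta^0(H)\ge\eta q$ is hamiltonian.
\end{thm}

With a digraph $D$ on a vertex set $V$ we associate a bipartite graph $G$. Its classes are $V^+=\{v^+:v\in V\}$ and $V^-=\{v^-:v\in V\}$, and it has an edge $u^+v^-$ for each arc $uv$. For $Z\subseteq V(G)$, put $Z^+:=Z\cap V^+$ and $Z^-:=Z\cap V^-$. Given a partition of $V(G)$, an edge is {\em crossing} if it joins two different parts.

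The next lemma is a simple version of the partition into robust components of K\"uhn, Lo, Osthus and Staden~\cite{KLOS}. As usual, $\beta\ll\beta'$ means that $\beta$ is small enough in terms of $\beta'$ and the constants chosen earlier.

\begin{lem}\label{parts}
Let $0<\eps<1$, $0<\xi\le\eps^2/5$, $K:=\lfloor4/\eps\rfloor$ and $0<\alpha_1\ll\dots\ll\alpha_{K+1}\ll\xi$. Let $D$ be an $n$-vertex digraph with $\delta^0(D)\ge\eps n$. Then $V(G)$ has a partition $Z_1,\dots,Z_\ell$ with $\ell\le K$ such that, for $\gamma:=5\alpha_\ell/\eps$ and $\alpha:=\alpha_{\ell+1}/2$,\\
(i) there are at most $\gamma n^2$ crossing edges;\\
(ii) every vertex has at least $\eps^2n/5$ neighbors in its own part;\\
(iii) if $X\subseteq Z_j$ and $|X|,|Z_j-X|\ge\xi n$, then at least $\alpha n^2$ edges join $X$ to $Z_j-X$.
\end{lem}

\begin{proof}
Take the largest $\ell$ for which $V(G)$ has a partition into $\ell$ parts of size at least $\eps n/2$ with at most $\alpha_\ell n^2$ crossing edges. The value $\ell=1$ qualifies, and $\ell\le K$. At most $4\alpha_\ell n/\eps$ vertices are incident with $\eps n/2$ or more crossing edges. Move each of them to a part in which it had the most neighbors, and call the new parts $Z_1,\dots,Z_\ell$. Then (i) holds. Every vertex has at least $\eps^2n/4-4\alpha_\ell n/\eps$ neighbors in its own part, which gives (ii).

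A set whose size is between $\xi n$ and $\eps n/2$ sends at least $\xi\eps n^2/2>(\alpha+\gamma)n^2$ edges to the rest of $G$. By (i) and (ii), each $Z_j$ therefore has size at least $\eps n/2$. If $X$ violates (iii), the same is true of $X$ and $Z_j-X$. Splitting $Z_j$ then gives $\ell+1$ parts with at most $(\gamma+\alpha)n^2\le\alpha_{\ell+1}n^2$ crossing edges, contrary to the choice of $\ell$.
\end{proof}

Say that a path of $D$ from $u$ to $v$ {\em connects} $i$ and $j$ if $u^-\in Z_i$ and $v^+\in Z_j$.

\begin{lem}\label{tree}
In Lemma~\ref{parts}, suppose also that $n$ is large and $d_i^+\ge\min\{i,n/2\}+2\ell$ for all $i$. Then $D$ has $\ell-1$ disjoint paths, each with at most two vertices, such that the pairs they connect form a spanning tree on $[\ell]:=\{1,\dots,\ell\}$.
\end{lem}

\begin{proof}
Suppose that the paths chosen so far give a tree on a nonempty proper subset $J$ of $[\ell]$. They use fewer than $2\ell$ vertices. Put $Y:=\bigcup_{j\in J}Z_j$. If some unused vertex $v$ has exactly one of $v^+,v^-$ in $Y$, add the one-vertex path $v$.

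Otherwise the unused vertices split into those with both copies in $Y$ and those with neither copy in $Y$. Both sets are nonempty by (ii). The smaller set $S$ contains a vertex of outdegree at least $|S|+2\ell$, so there is an arc from $S$ to the other set. Add this arc as a path. In either case the tree gains a vertex.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We may assume $\eps<1$. Let $\tau$ be given by Theorem~\ref{kot} for $\eta:=\eps^2/20$, and put $\xi:=\tau\eps^3/40$. Apply Lemma~\ref{parts} to obtain $Z_1,\dots,Z_\ell$, $\gamma$ and $\alpha$. Set
\[
\rho:=\alpha^2/1000,\qquad \nu:=\alpha\rho/100,\qquad \theta:=5\ell^2\sqrt\gamma.
\]
Since $\gamma\ll\alpha\ll\xi$, we have $\gamma\le\rho$ and $\theta\le\alpha/30$. Also set
\[
g:=\lceil C_0\log^2n\rceil+\ell,\qquad t:=C_1g,
\]
where the integer $C_1$ is large in terms of $\gamma$ and $\ell$. Each of these constants takes one of finitely many values determined by $\eps$.

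Finally, choose $C$ large. Then the hypothesis of the theorem forces $n$ to be as large as we need, and it gives
\begin{equation}\label{slack}
d_i^+,\,d_i^-\ \ge\ \min\{i,n/2\}+2t\qquad\mbox{for all }i.
\end{equation}

Let $e_0$ be the number of noncrossing edges of $G$, so $\eps n^2/2\le e_0\le n^2$. For a set $X$ contained in $V^+$ or in $V^-$, let $\vol(X)$ be the number of noncrossing edges meeting $X$, and define
\[
\mu(X):=\frac{|X|}{n}+\frac{\vol(X)}{e_0}\ \le\ \frac{3|X|}{\eps n}.
\]
The reason for this weight is that every sparse pair falls short of the total by a constant.

\begin{claim}\label{gain}
Let $S\subseteq Z_j^+$ and $T\subseteq Z_j^-$ have size at least $\xi n$, and let at most $\rho n^2$ edges join them. Then $\mu(S)+\mu(T)\le\mu(Z_j^-)-\alpha/2$.
\end{claim}

\begin{proof}
At most $(\rho+\gamma)n^2$ edges join $S$ to $T\cup(V^--Z_j^-)$. By Lemma~\ref{hall},
\[
|S|+|T|\le|Z_j^-|+2\sqrt{\rho+\gamma}\,n.
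\]
Put $\bar S:=Z_j^+-S$ and $\bar T:=Z_j^--T$. Lemma~\ref{parts}(iii), applied to $S\cup\bar T$, gives $e_G(S,T)+e_G(\bar S,\bar T)\ge\alpha n^2$. Hence
\[
\vol(S)+\vol(T)=\vol(Z_j^-)+e_G(S,T)-e_G(\bar S,\bar T)\le\vol(Z_j^-)-(\alpha-2\rho)n^2.
\]
The claim follows because $e_0\le n^2$ and $2\rho+2\sqrt{\rho+\gamma}\le\alpha/2$.
\end{proof}

For $T_0\subseteq Z_j^-$ with $|T_0|\le1/\rho$, define
\[
S_j(T_0):=Z_j^+-N_G(T_0),\qquad
T_j(T_0):=\{w\in Z_j^-:\ |N_G(w)\cap S_j(T_0)|\le\rho n\}.
\]
The {\em test sets} are all these sets, the sets $Z_j^-$, and the sets $N_G(w)\cap Z_j$ with $w\in Z_j$. Their number is polynomial in $n$.

Let $L_0$ be the family of paths given by Lemma~\ref{tree}. For a path cover, put
\[
U:=\{v^+:v\mbox{ is an end}\}\cup\{v^-:v\mbox{ is a start}\},
\]
and let $U_j^+:=U\cap Z_j^+$ and $U_j^-:=U\cap Z_j^-$.

\begin{claim}\label{cover}
The digraph $D$ has a path cover such that\\
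(a) every path of $L_0$ is one of its paths;\\
(b) $|U_j^+|=|U_j^-|$ for each $j$;\\
(c) $\bigl|\,|U\cap X|-t\mu(X)\bigr|\le\theta t$ for every test set $X$.
\end{claim}

\begin{proof}
We regard a link $(u,v)$ as an arc from $i$ to $j$ in a directed multigraph on $[\ell]$, where $u^+\in Z_i$ and $v^-\in Z_j$. The link is {\em crossing} if $i\ne j$. For a set $F$ of links, let $\dv_j(F)$ be the outdegree minus the indegree of $j$ in this multigraph. We identify a family of paths with its set of arcs. For a vector $z$ and $J\subseteq[\ell]$, write $z(J):=\sum_{j\in J}z_j$. Put
\[
m_j:=|Z_j^+|-|Z_j^-|-\dv_j(L_0).
\]
These numbers sum to zero. Lemma~\ref{hall}, applied to $Z_j^+$ and $V^--Z_j^-$ and also to $V^+-Z_j^+$ and $Z_j^-$, gives $|m_j|\le2\sqrt\gamma\,n+\ell\le3\sqrt\gamma\,n$.

There is an integer vector $b$ with sum zero such that
\begin{equation}\label{signs}
b(J)\ge1\quad\mbox{whenever}\quad m(J)>0,
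\end{equation}
and whose entries are bounded in terms of $\ell$ alone. Indeed, as $z$ ranges over the integer vectors with sum zero, only finitely many families $\{J:z(J)>0\}$ occur. Fix one vector for each family, and let $b$ be the one fixed for the family of $m$. In the rest of this proof, the constants implicit in $O(g)$ depend only on $\ell$.

\medskip
{\em Step 1: prescribing starts and ends.}
Choose $t$ noncrossing edges $u_1^+v_1^-,\dots,u_t^+v_t^-$ independently and uniformly at random. With probability $1-O(t^2/n)$, the $2t$ vertices $u_i,v_i$ are distinct and avoid $L_0$. By Chernoff's bound, a given test set $X$ meets
\begin{equation}\label{sample1}
t\vol(X)/e_0\pm\gamma t
\end{equation}
of these edges, with probability $1-e^{-\Omega(t)}$. Since $t\ge\log^2n$, we can fix a choice for which all of this holds for every test set.

Start with $P:=\{u_1,\dots,u_t\}$ and $P':=\{v_1,\dots,v_t\}$. If $b_j>0$, add to $P'$ another $gb_j$ vertices $v$ with $v^-\in Z_j$. If $b_j<0$, add to $P$ another $g|b_j|$ vertices $v$ with $v^+\in Z_j$. Keep $P$, $P'$ and $V(L_0)$ disjoint. Then $|P|=|P'|=t+O(g)$.

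By~\eqref{slack}, Lemma~\ref{prescribe} applies with $W=V(L_0)$ and gives a path cover $L_1$ of $D-V(L_0)$. The path cover $L:=L_0\cup L_1$ of $D$ has at most $g$ ends outside $P$ and at most $g$ starts outside $P'$. Let $f_j$ be the number of its starts $v$ with $v^-\in Z_j$, minus the number of its ends $v$ with $v^+\in Z_j$. Then
\begin{equation}\label{fJ}
|f(J)-g\,b(J)|\le g\qquad\mbox{for all }J\subseteq[\ell].
\end{equation}

\medskip
{\em Step 2: balancing the parts.}
Counting tails and heads of arcs gives $\dv_j(L_1)=m_j+f_j$. If $m(J)>0$, then $f(J)\ge0$ by~\eqref{signs} and~\eqref{fJ}. So for every $J$, at least $m(J)$ arcs of $L_1$ leave $J$ in the multigraph. By the max-flow min-cut theorem, there is a set $R$ of arcs of $L_1$ with $\dv_j(R)=m_j$ for all $j$. Take $R$ minimal. It has no cycle in the multigraph, so it is a union of $\sum_j\max\{m_j,0\}$ paths of the multigraph. Thus
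\[
|R|\le3\ell^2\sqrt\gamma\,n.
\]

Match the ends of $L$ to its starts by {\em extra links}, making as many of these as possible noncrossing. By~\eqref{fJ}, only $O(g)$ extra links are crossing. Let $F$ consist of the extra links and the arcs of $L_1-R$. The extra links and $L$ together form a permutation, so
\[
\dv_j(F)=|Z_j^+|-|Z_j^-|-\dv_j(L_0)-\dv_j(R)=0\qquad\mbox{for all }j.
\]
Hence $F$ can be partitioned into {\em bundles}, each of which is a loop or a cycle of the multigraph. A bundle has at most $\ell$ links, and each noncrossing link is a bundle by itself.

\medskip
{\em Step 3: sampling the arcs.}
Select every bundle that contains an extra link. Select each other bundle independently with probability $t/n$. Delete from $L$ all its arcs that lie in selected bundles. The ends of the resulting path cover are exactly the tails of the links in selected bundles, and its starts are exactly their heads. So (a) and (b) hold.

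Let $X$ be a test set, say $X\subseteq V^+$; the case $X\subseteq V^-$ is symmetric. The vertices of $U\cap X$ are of three kinds.
\begin{itemize}
\item The vertices $u_i^+$. These are counted in~\eqref{sample1}.
\item The other tails in bundles that contain an extra link. There are $O(g)$ of them, which is at most $\gamma t$ by the choice of $C_1$.
\item The tails in randomly selected bundles. All but at most $|R|+\ell+2t\le4\ell^2\sqrt\gamma\,n$ vertices are tails in bundles without extra links. So the expected number of vertices of this kind is $t|X|/n\pm4\ell^2\sqrt\gamma\,t$.
\end{itemize}
The last number is a sum of independent random variables with values in $[0,\ell]$, and its mean is at most $t$. It is therefore within $\gamma t$ of its mean with probability $1-e^{-\Omega(t)}$. Since $4\ell^2\sqrt\gamma+3\gamma\le\theta$, some outcome satisfies (c) for all test sets.
\end{proof}

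Fix a path cover as in Claim~\ref{cover}. We show that the starts and ends in each part can be joined into one cycle, no matter how they are already paired. The proof replaces an arbitrary set by a test set determined by a few of its vertices. This is the container argument of Kleitman and Winston~\cite{KW}; DeBiasio~\cite{DeB} has used it to show that random subsets inherit robust expansion.

\begin{claim}\label{universal}
Let $j\in[\ell]$, and let $\phi:U_j^-\to U_j^+$ be any bijection. Let $H$ be the digraph on $U_j^-$ with an arc $ww'$ whenever $w\ne w'$ and $\phi(w)w'\in E(G)$. Then $H$ is hamiltonian.
\end{claim}

\begin{proof}
Put $q:=|U_j^-|$. By Claim~\ref{cover}(c) and Lemma~\ref{parts}(ii), every vertex of $Z_j$ has at least $\eps^2t/6$ neighbors in $U\cap Z_j$. Also $q\le(\mu(Z_j^-)+\theta)t\le3t$. Hence
\[
\eps^2t/6\le q\le3t\qquad\mbox{and}\qquad\delta^0(H)\ge\eps^2t/6-1\ge\eta q.
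\]
By Theorem~\ref{kot}, it suffices to show that $H$ is a robust $(\nu,\tau)$-outexpander.

Suppose that a set $S'\subseteq V(H)$ violates the definition. Put $S:=\phi(S')$, and let $T$ be the set of vertices of $H$ with fewer than $\nu q$ inneighbors in $S'$. Then
\begin{equation}\label{bad}
|S|+|T|>q-\nu q,\qquad |S|\ge\tau q,\qquad|T|\ge\tau q/2.
\end{equation}
In $G$, each vertex of $T$ has at most $\nu q+1\le2\nu q$ neighbors in $S$.

Start with $T_0:=\emptyset$. While some vertex of $T$ has more than $\rho n$ neighbors in $Z_j^+-N_G(T_0)$, add it to $T_0$. This stops with $|T_0|\le1/\rho$. The test sets $S^*:=S_j(T_0)$ and $T^*:=T_j(T_0)$ satisfy
\[
T\subseteq T^*,\qquad|S-S^*|\le2\nu q/\rho=\alpha q/50,\qquad e_G(S^*,T^*)\le\rho n^2.
\]
Each of $S^*$ and $T^*$ contains at least $\tau q/2\ge\tau\eps^2t/12$ vertices of $U$. By Claim~\ref{cover}(c), both have weight $\mu$ at least $\tau\eps^2/13$, so both have size at least $\xi n$. Now Claims~\ref{gain} and~\ref{cover}(c) give
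\begin{align*}
|S|+|T|&\le t\bigl(\mu(S^*)+\mu(T^*)\bigr)+2\theta t+\alpha q/50\\
&\le q-\alpha t/2+3\theta t+\alpha q/50\\
&\le q-\alpha t/3.
\end{align*}
Since $\nu q\le3\nu t<\alpha t/3$, this contradicts~\eqref{bad}.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. For each $j$, match the ends in $U_j^+$ to the starts in $U_j^-$ by arbitrary links, which we call {\em $j$-links}. This is possible by Claim~\ref{cover}(b), and it extends the path cover to a permutation of $V$.

For $j=1,\dots,\ell$ in turn, do the following. Delete the $j$-links. The cycles that contained them break into segments, each running from a vertex of $U_j^-$ to a vertex of $U_j^+$. These segments define a bijection $\phi:U_j^-\to U_j^+$. By Claim~\ref{universal}, they can be joined into a single cycle by arcs of $D$. Take these arcs as the new $j$-links. Vertices that were on a common cycle before this step are on a common cycle after it.

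At the end every link is an arc of $D$, and for each $j$ all the $j$-links lie on one cycle. A path of $L_0$ that connects $i$ and $j$ is preceded by an $i$-link and followed by a $j$-link. By Lemma~\ref{tree}, the $j$-links for all $j$ therefore lie on the same cycle. Every path of the cover is followed by one of these links, so this cycle is hamiltonian. \qed

\begin{proof}[Proof of Corollary~\ref{erdos}]
Put $s:=\lceil C\log^2n\rceil$. By Theorem~\ref{main}, after reversing all arcs if necessary, there are $r<n/2$ and a set of $r$ vertices of outdegree less than $r+s$. Since $\delta^0(D)\ge d$, we have $r>d-s$. The number of arcs is at most
\[
(n-r)n+r(r+s)\le n^2-d(n-d)+O(sn).
\]
The number of complete subdigraphs of order $k$ is at most
\[
\binom{n-r}{k}+r\binom{r+s}{k-1}=h_k(n,r)+O(sn^{k-1}).
\]
If $r<d$, then $h_k(n,r)=h_k(n,d)+O(sn^{k-1})$. If $r\ge d$, use the convexity of $h_k(n,x)$.
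\end{proof}

\section{Comments and questions}

\begin{itemize}
\item We have not proved Conjecture~\ref{nw}, even for dense digraphs. The error term in Theorem~\ref{main} is a constant multiple of the number of paths in Theorem~\ref{paths}, together with a term $O(\log n)$ needed for the union bounds over test sets. Does~\eqref{P} guarantee a path cover with a bounded number of paths?

\item The assumption $\delta^0(D)\ge\eps n$ is used only in Sections~\ref{sec:structure} and~\ref{sec:main}. It ensures that every start and end has many neighbors in a sample of polylogarithmic size. Does Theorem~\ref{main} hold without it?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CKKO} D. Christofides, P. Keevash, D. K\"uhn and D. Osthus, A semiexact degree condition for Hamilton cycles in digraphs, {\em SIAM J. Discrete Math.} 24 (2010), 709--756.

\bibitem{DeB} L. DeBiasio, Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof, arXiv:2610.09072.

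\bibitem{Erdos} P. Erd\H{o}s, Remarks on a paper of P\'osa, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 227--229.

\bibitem{FKL} Z. F\"uredi, A. Kostochka and R. Luo, Extensions of a theorem of Erd\H{o}s on nonhamiltonian graphs, {\em J. Graph Theory} 89 (2018), 176--193.

\bibitem{GH} A. Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, {\em C. R. Acad. Sci. Paris} 251 (1960), 495--497.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, {\em Discrete Math.} 41 (1982), 167--172.

\bibitem{KLOS} D. K\"uhn, A. Lo, D. Osthus and K. Staden, The robust component structure of dense regular graphs and applications, {\em Proc. London Math. Soc.} 110 (2015), 19--56.

\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs, {\em J. Combin. Theory Ser. B} 100 (2010), 367--380.

\bibitem{LP} A. Lo and V. Patel, Hamilton cycles in sparse robustly expanding digraphs, {\em Electron. J. Combin.} 25 (2018), P3.44.

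\bibitem{NW} C. St. J. A. Nash-Williams, Hamiltonian circuits in graphs and digraphs, in: {\em The Many Facets of Graph Theory}, Lecture Notes in Math. 110, Springer, 1969, 237--243.

\bibitem{Posa} L. P\'osa, A theorem concerning Hamilton lines, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 225--226.

\end{thebibliography}

\end{document}
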